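# Link states, critical tails, and torsion in skein modules of connected sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kauffman bracket skein module of every nontrivial connected sum of compact oriented 3-manifolds has torsion. This settles Przytycki's conjecture in problem 1.92(F) of Kirby's list, including the previously open case with $\mathbb{RP}^3$ summands. More strongly, the module contains infinitely many independent copies of the $d$-th cyclotomic ring for every $d$ divisible by four, and no other $d$ has this property for all connected sums. The proofs apply Jones-Wenzl projectors and trivalent link states to the strands that cross the separating sphere.

**Contents.** 1. Introduction. 2. Link states on the separating sphere. 3. Torsion at fourth roots of unity. 4. Torsion at arbitrary roots of unity. Appendices: A. Trace functionals. B. Finite generation in a handlebody.

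## 1. Introduction

The Kauffman bracket skein module, introduced by J. Przytycki and V. Turaev, extends the Jones polynomial to links in an arbitrary oriented 3-manifold. Its torsion is expected to record essential surfaces. For spheres, this expectation is a conjecture of Przytycki, published in R. Kirby's problem list [Kir97]. Earlier work established it whenever $SL_2(\mathbb C)$-representations can detect both sides of the sphere. They cannot detect a summand $\mathbb{RP}^3$, and for such summands only special cases were known.

This article proves the conjecture for all compact manifolds. It also determines the roots of unity at which every connected sum has torsion. The guiding idea comes from the work of S. Flores and E. Peltola [FP18] on radicals of Temperley-Lieb standard modules.

Section 1A lists what was known, and section 1B lists our results in parallel. Section 1C explains the method. An outline and a discussion of the literature follow.

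### A. Background: skein modules of connected sums

All 3-manifolds are compact, connected, and oriented. We set
$$R=\mathbb Z[A^{\pm1}],\qquad \mathbb K=\mathbb Q(A),\qquad q=A^2,\qquad \nu=-q-q^{-1}.$$
The *skein module* $\mathsf S(M)$ is the $R$-module spanned by the isotopy classes of framed links in $M$, including the empty link, modulo the Kauffman relations
$$L_\times=A\,L_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=\nu L. \tag{1.1}$$
We use the following terminology.

- For $\zeta\in\mathbb C^\times$, the vector space $\mathsf S_\zeta(M)=\mathsf S(M)\otimes_R\mathbb C$ is the specialization at $A=\zeta$. We write $\mathrm i=\sqrt{-1}$.
- "$N$ with holes" means $N$ with finitely many open balls removed, possibly none. Holes do not change the skein module.
- A connected sum $M_1\#M_2$ is *nontrivial* if neither summand is $S^3$ with holes.
- A manifold is *projective* if it is $\#^r\mathbb{RP}^3$ with holes, for some $r\ge0$.
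- Let $\Phi_d=\Phi_d(A)$ be the $d$-th cyclotomic polynomial. A module has *infinite $\Phi_d$-torsion* if it contains a direct sum of infinitely many copies of $R/(\Phi_d)$.

**Conjecture 1.1** (Przytycki [Kir97, problem 1.92(F)]). *The skein module of every nontrivial connected sum has a nonzero torsion element.*

To our knowledge, the following items describe the state of this problem.

**K1.** [Prz00]: The space $\mathsf S(M_1\#M_2)\otimes\mathbb K$ is spanned by links that miss the separating sphere.

**K2.** [Prz99]: If both groups $\pi_1(M_j)$ have an $SL_2(\mathbb C)$-representation with noncentral image, then $\mathsf S(M_1\#M_2)$ has torsion. A nonseparating sphere also produces torsion.

**K3.** [Zen18, GSZ23]: Every manifold that is not projective has such a representation. Hence conjecture 1.1 holds when at least two prime summands differ from $\mathbb{RP}^3$.

**K4.** Up to holes, the remaining manifolds are $N\#(\#^r\mathbb{RP}^3)$ with $N\neq S^3$ irreducible and $r\ge1$. Torsion is known for $\mathbb{RP}^3\#\mathbb{RP}^3$ [Mro11] and for $\mathbb{RP}^3\#L(p,1)$ with $p$ even [BD25].

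**K5.** [DKS25, BD25]: A closed manifold with infinitely many $SL_2(\mathbb C)$-characters has $\Phi_d$-torsion for $d$ not divisible by four.

### B. Main results: torsion in every connected sum

In items T1–T3, $M=M_1\#M_2$ is a nontrivial connected sum along a sphere $\mathbb S$.

**T1.** [Proposition 2.5]: Let $\ell=d/\gcd(d,4)$. After localization at $\Phi_d$, the module $\mathsf S(M)$ is spanned by its torsion together with the links that meet $\mathbb S$ in at most $2\ell-2$ points.

**T2.** [Theorem 3.6]: **Conjecture 1.1 is true.** There are explicit torsion elements $\tau_1,\tau_2,\ldots\in\mathsf S(M)$ whose images in $\mathsf S_{\mathrm i}(M)$ are linearly independent.

**T3.** [Theorem 4.7]: The module $\mathsf S(M)$ has infinite $\Phi_d$-torsion for every $d$ divisible by four. If neither summand is projective, then this holds for every $d\ge1$. In particular, no nonzero element of $R$ annihilates all of the torsion.

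**T4.** [Theorem 4.7]: Every nontrivial connected sum has $\Phi_d$-torsion if and only if $4\mid d$.

**T5.** [Corollary 4.8]: A closed manifold with infinitely many conjugacy classes of primitive $PSL_2(\mathbb C)$-representations has infinite $\Phi_d$-torsion for every $d$ divisible by four.

Here a representation is *primitive* if its image preserves no set of one or two points in $\mathbb{CP}^1$.

### C. Motivation: link states at roots of unity

Flores and Peltola diagonalize the bilinear form on link states by inserting Jones-Wenzl projectors along a walk. At a root of unity, some of these projectors do not exist. Their remedy is to insert projectors only along the *tail* of the walk, which is the part after its last visit to a critical height. The part before that visit can be treated as a single block, because the form is nondegenerate at critical heights.

A link in $M_1\#M_2$ is also obtained by gluing two halves along a row of points. Inserting projectors on the sphere splits it into one term for each walk, and the terms with positive final height vanish over $\mathbb K$. Any combination of those terms that has no pole at a root of unity $\zeta$ is therefore torsion and can be specialized to $\zeta$. Grouping walks by their tails supplies such combinations.

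We then show that they are nonzero at $\zeta$. When $4\mid d$, we use $PSL_2(\mathbb C)$-representations that need not lift to $SL_2(\mathbb C)$. These do detect $\mathbb{RP}^3$. The first element that we detect crosses the sphere in four strands, whereas the element in item K2 crosses it in two.

### D. Organization of this article

Section 2 develops the link state calculus on the sphere and derives a criterion for torsion. Section 3 proves conjecture 1.1. That proof is elementary apart from R. Zentner's theorem on homology spheres, and it does not use [GSZ23]. Section 4 treats all roots of unity, using [GSZ23] and known results on skein algebras of surfaces. The appendices prove two technical lemmas.

**Relation to previous work**

Trivalent link states and tails are taken from [FP18], which builds on the recoupling theory of L. Kauffman and S. Lins [KL94]. Pairing a walk with its reflection to cancel poles, as in proposition 2.4, is due to F. Goodman and H. Wenzl [GW93]. The encircling argument of lemma 2.2 is classical.

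Detecting torsion by conjugating a representation on one side of the sphere is Przytycki's idea [Prz99]. The relation between $A=\mathrm i$ and $A=-1$ in appendix A goes back to A. Sikora [Sik04] and J. Marché [Mar11]. G. Belletti and R. Detcherry [BD25] also work at $A=\mathrm i$ in their examples. The Gauss sum in section 3B is a twisted form of the one in [KM91]. For orders not divisible by four, the use of Heegaard splittings and Azumaya points in section 4B follows [FKL23]. Other recent work on torsion includes [BLP26, Kal26].

## 2. Link states on the separating sphere

In this section, $M=M_1\#M_2$ has separating sphere $\mathbb S$. We first recall trivalent link states and show that those of positive defect give torsion. We then group them by tails to obtain the criterion in corollary 2.7.

### A. Trivalent link states

For a commutative $R$-algebra $\Lambda$, let $\mathsf{TL}_n(\Lambda)$ be the Temperley-Lieb algebra with loop value $\nu$. It is free over $\Lambda$ on the crossingless diagrams. We write $x^\dagger$ for the reflection of a tangle $x$, and $[k]=(q^k-q^{-k})/(q-q^{-1})$.

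Let $P_s\in\mathsf{TL}_s(\mathbb K)$ be the Jones-Wenzl projector. It equals the identity plus a combination of diagrams with at most $s-2$ through-strands, and $[s]!\,P_s\in\mathsf{TL}_s(R)$ [KL94].

A *walk* of length $n$ is a sequence $\varrho=(r_0,r_1,\dots,r_n)$ of nonnegative integers with $r_0=0$ and $r_j=r_{j-1}\pm1$. Its *defect* is $r_n$. Its *trivalent link state* $v_\varrho$ is a tangle with $n$ left endpoints and $r_n$ right endpoints, built one strand at a time. At an upward step, the new strand is added to the outgoing cable. At a downward step, it is joined to the nearest strand of that cable. After the $j$-th step, the projector $P_{r_j}$ is placed on the cable.

Let $C_j\in\mathsf{TL}_n(R)$ be the identity tangle with a $0$-framed loop encircling its first $j$ strands. We set
$$c(r)=-q^{r+1}-q^{-r-1}.$$

**Lemma 2.1.** *The following hold over $\mathbb K$.*

1. *The space of $(n,s)$-tangles ending in $P_s$ has two bases. One consists of the $v_\varrho$ of defect $s$. The other consists of the tangles $\alpha P_s$, where $\alpha$ is a link pattern with $n$ nodes and $s$ defects.*
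2. *The rule $x^\dagger y=(x\,|\,y)P_s$ defines a symmetric bilinear form on this space. The first basis is orthogonal, and $\theta_\varrho:=(v_\varrho\,|\,v_\varrho)\ne0$. The matrix of the form in the second basis is the link state Gram matrix $\mathscr G_n^{(s)}$, whose entries lie in $R$.*
3. *Put $E_\varrho=\theta_\varrho^{-1}v_\varrho v_\varrho^\dagger$. Then $E_\varrho\otimes1$ is the sum of the $E_{\varrho'}$ over the one-step extensions $\varrho'$ of $\varrho$. In particular, $\sum_\varrho E_\varrho=1$ in $\mathsf{TL}_n(\mathbb K)$.*
4. *We have $C_jE_\varrho=c(r_j)E_\varrho$.*

*Proof.* Items 1 and 2 are [FP18, lemma 4.6, proposition 4.7, and lemma A.4]. The norm $\theta_\varrho$ is unchanged by an upward step and is multiplied by $-[r+1]/[r]$ at a downward step from height $r$. Item 3 is therefore Wenzl's recursion for $P_{r+1}$. For item 4, we slide the loop onto the cable of size $r_j$ and use the identity $C_rP_r=c(r)P_r$ [KL94]. ∎

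Suppose a link $L$ meets $\mathbb S$ transversally in $n$ points. The number $n$ is even. We arrange that, near $\mathbb S$, the link consists of $n$ parallel strands in a box. For $f\in\mathsf{TL}_n(\Lambda)$, let $L\langle f\rangle\in\mathsf S(M)\otimes\Lambda$ be the result of replacing these strands by $f$.

Let $\mathsf F_b$ be the span of the links meeting $\mathbb S$ transversally in at most $b$ points. We use this notation over any coefficient ring. If $f$ is a diagram with $b$ through-strands, then $L\langle f\rangle\in\mathsf F_b$.

**Lemma 2.2.** *Suppose $L$ meets $\mathbb S$ in $n$ points.*

1. *If $\varrho$ has positive defect, then $L\langle E_\varrho\rangle=0$ in $\mathsf S(M)\otimes\mathbb K$.*
2. *The element $L\langle[n]!\,P_n\rangle\in\mathsf S(M)$ is annihilated by $(A^n-A^{-n})(A^{n+2}-A^{-n-2})$.*

*Proof.* The loop of $C_n$ lies on a sphere parallel to $\mathbb S$. On that sphere it bounds a disk outside the box, disjoint from the rest of the link. Thus $L\langle C_nf\rangle=\nu L\langle f\rangle$ for every $f$. Both items follow from item 4 of lemma 2.1 and the identity
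$$\nu-c(s)=(A^s-A^{-s})(A^{s+2}-A^{-s-2}). \qquad ∎$$

### B. Tails at roots of unity

We fix a primitive $d$-th root of unity $\zeta$ and set
$$\ell=\operatorname{ord}(\zeta^4)=d/\gcd(d,4).$$
Let $R_d\subset\mathbb K$ be the ring of rational functions without a pole at $\zeta$. It is the localization of $R$ at $(\Phi_d)$, and it is a discrete valuation ring. The first critical height, in the sense of [FP18], is $\ell-1$.

**Lemma 2.3.** *Let $Z_J$ be the sum of the $E_\varrho$ over all walks of length $J$ and defect $\ell-1$. Then $Z_J\in\mathsf{TL}_J(R_d)$.*

*Proof.* Put $s=\ell-1$. The sum $\sum x\,(x^\vee)^\dagger$ over a basis and its dual basis does not depend on the basis. By lemma 2.1,
$$Z_J=\sum_{\alpha,\beta}\big[(\mathscr G_J^{(s)})^{-1}\big]_{\alpha\beta}\;\alpha P_s\beta^\dagger .$$
None of $[1],\dots,[\ell-1]$ vanishes at $\zeta$, so $P_s$ has coefficients in $R_d$. The link state form at $q=\zeta^2$ is nondegenerate whenever $\ell\mid s+1$ [FP18, lemma 5.3], [RSA14, corollary 4.8]. Hence $\mathscr G_J^{(s)}$ is invertible over $R_d$. ∎

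**Proposition 2.4.** *Suppose $n$ is even. There is an element $e\in\mathsf{TL}_n(R_d)$ with the following properties.*

1. *It is a combination of diagrams with at most $2\ell-2$ through-strands.*
2. *The element $1-e$ is a linear combination of the $E_\varrho$ of positive defect.*

*Proof.* If $\ell=1$, we take $e=Z_n$. Assume $\ell\ge2$.

Given a walk of length $n$ and defect zero, let $J$ be the last index with $r_J=\ell-1$. If there is no such index, let $J=0$. The *tail* of the walk is $\tau=(r_J,\dots,r_n)$. We have $r_j\le\ell-2$ for all $j>J$.

Fix a tail $\tau$. For $j>J$, put $X_j=\{r_j,\,2\ell-2-r_j\}$. Let $Y_j$ consist of the other integers in $[0,2\ell-1]$ with the parity of $j$. For integers $r,r'$ of equal parity,
$$c(r)=c(r')\ \text{ at }A=\zeta\qquad\Longleftrightarrow\qquad r\equiv r'\ \text{ or }\ r\equiv-2-r'\pmod{2\ell}.$$
Thus $c(x)-c(y)$ is a unit of $R_d$ for $x\in X_j$ and $y\in Y_j$. The polynomial
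$$p_j(t)=1-\prod_{x\in X_j}\Big(1-\prod_{y\in Y_j}\frac{t-c(y)}{c(x)-c(y)}\Big)\in R_d[t]$$
equals $1$ on $c(X_j)$ and $0$ on $c(Y_j)$. We define
$$e_\tau=\Big(\prod_{j>J}p_j(C_j)\Big)(Z_J\otimes1),$$
omitting the last factor if $J=0$. By lemma 2.3, $e_\tau\in\mathsf{TL}_n(R_d)$.

By lemma 2.1, $e_\tau$ is a combination of the $E_{\varrho'}$ with $r'_J=r_J$, and the coefficient of $E_{\varrho'}$ is $\prod_{j>J}p_j(c(r'_j))$. There are two cases.

(a) Suppose $r'_j\notin X_j$ for some $j>J$, and take the first such $j$. Then $r'_{j-1}\le2\ell-2$, so $r'_j\in Y_j$. The coefficient is zero.

(b) Suppose $r'_j\in X_j$ for all $j>J$. The coefficient is one. The smaller element of each $X_j$ is at most $\ell-2$ and the larger is at least $\ell$, so the walk cannot switch between them. Either $\varrho'$ has defect zero and tail $\tau$, or it follows the reflected tail and has defect $2\ell-2$.

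Let $e$ be the sum of the $e_\tau$ over all distinct tails. Each $E_\varrho$ of defect zero occurs in $e$ exactly once, and all other terms have defect $2\ell-2$. This proves item 2. It also proves item 1, because an $E_\varrho$ of defect $s$ factors through $s$ strands. ∎

### C. A criterion for torsion

Let $\mathsf T_d$ denote the torsion submodule of $\mathsf S(M)\otimes R_d$.

**Proposition 2.5.** *We have $\mathsf S(M)\otimes R_d=\mathsf T_d+\mathsf F_{2\ell-2}$.*

*Proof.* Write $L=L\langle1-e\rangle+L\langle e\rangle$, with $e$ from proposition 2.4. The second term lies in $\mathsf F_{2\ell-2}$. The first vanishes over $\mathbb K$ by lemma 2.2, so it is torsion. ∎

The next lemma applies to any 3-manifold.

**Lemma 2.6.** *Suppose the image of $\mathsf T_d$ spans an infinite-dimensional subspace of $\mathsf S_\zeta(M)$. Then $\mathsf S(M)$ has infinite $\Phi_d$-torsion.*

*Proof.* The hypothesis implies that $\mathsf T_d/\Phi_d\mathsf T_d$ is infinite-dimensional over $\mathbb Q(\zeta)$. Suppose the kernel of $\Phi_d$ on $\mathsf T_d$ had finite dimension $k$. Every finitely generated submodule of $\mathsf T_d$ would then be a sum of at most $k$ cyclic modules. This would force $\dim\mathsf T_d/\Phi_d\mathsf T_d\le k$. Hence the kernel is infinite-dimensional.

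This kernel is the localization of the kernel of $\Phi_d$ on $\mathsf S(M)$. The latter therefore contains infinitely many elements that are independent over $R/(\Phi_d)$. ∎

**Corollary 2.7.** *Suppose $\mathsf F_{2\ell-2}$ has infinite codimension in $\mathsf S_\zeta(M)$. Then $\mathsf S(M)$ has infinite $\Phi_d$-torsion.*

*Proof.* Combine proposition 2.5 with lemma 2.6. ∎

## 3. Torsion at fourth roots of unity

In this section we prove conjecture 1.1. At $A=\mathrm i$ we have $[k]=\pm k$, so all Jones-Wenzl projectors exist. It remains to construct functionals that detect the elements in item 2 of lemma 2.2.

We use the standard description of handle attachments [Prz99]. Attaching a 3-handle does not change the skein module. Attaching a 2-handle takes its quotient by the differences $L-L'$, where $L'$ is obtained by sliding $L$ over the handle.

### A. Fillings and representations of the summands

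**Lemma 3.1.** *Suppose $N$ is not $S^3$ with holes. One can glue handlebodies to $\partial N$ to obtain a closed manifold $\hat N\ne S^3$. If some boundary component has positive genus, one can arrange that $b_1(\hat N)>0$.*

*Proof.* We cap the boundary spheres with balls. If a component of positive genus remains, then there is a nonzero class $a\in H^1(N;\mathbb Z)$. On each such component, $a$ is a multiple of the intersection number with some nonseparating simple closed curve. Complete this curve to a cut system, and glue in a handlebody with these curves as meridians. The class $a$ vanishes on the meridians, so it extends to $\hat N$. ∎

We write $\hat M=\hat M_1\#\hat M_2$. Every link in $\hat M$ can be pushed into $M$ by an isotopy supported away from $\mathbb S$. Thus $\mathsf S(M)\to\mathsf S(\hat M)$ is surjective and maps $\mathsf F_b$ onto $\mathsf F_b$.

**Lemma 3.2.** *Suppose $N\ne S^3$ is closed.*

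1. *If $H^1(N;\mathbb Z/2)=0$, then $\pi_1(N)$ has an $SL_2(\mathbb C)$-representation with noncentral image.*
2. *The same conclusion holds if $N$ is not projective.*
3. *If $N\ne\mathbb{RP}^3$, then $\pi_1(N)$ has a $PSL_2(\mathbb C)$-representation whose image has at least three elements.*

*Proof.* If $H_1(N;\mathbb Z)$ is not annihilated by $2$, then there is a noncentral diagonal representation. If $H_1(N;\mathbb Z)=0$, then there is an irreducible $SL_2(\mathbb C)$-representation, by Zentner's theorem [Zen18]. This proves item 1.

If $H_1(N;\mathbb Z)\cong(\mathbb Z/2)^r$ with $r\ge1$ and $N\ne\#^r\mathbb{RP}^3$, then there is an irreducible $SL_2(\mathbb C)$-representation, by the theorem of S. Ghosh, S. Sivek, and R. Zentner [GSZ23]. This proves item 2.

These two theorems also prove item 3 when $|H_1(N;\mathbb Z)|\le2$. Otherwise, $H_1(N;\mathbb Z)$ surjects onto $(\mathbb Z/2)^2$ or onto a finite cyclic group of order at least three. Each of these embeds in $PSL_2(\mathbb C)$. ∎

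The *degree* of a nonzero regular function on $SL_2(\mathbb C)$ is the least degree of a polynomial in the matrix entries that represents it.

**Lemma 3.3.** *Suppose $x_1,x_2\in SL_2(\mathbb C)$ are noncentral, and put $f(g)=\operatorname{tr}(x_1gx_2g^{-1})$. Then $\deg f^k=2k$ for all $k\ge1$.*

*Proof.* Let $y_j\ne0$ be the traceless part of $x_j$. Up to an additive constant, $f(g)=\operatorname{tr}(y_1gy_2g^{-1})$. This is a nonzero matrix coefficient of the adjoint representation, so it is not constant. Since $f$ is even and has degree at most two, it has degree exactly two. Degrees add under multiplication, because the associated graded ring $\mathbb C[g_{11},g_{12},g_{21},g_{22}]/(\det g)$ is a domain. ∎

### B. Twisted trace functionals

Let $N$ be obtained by integral surgery on a link $U=U_1\cup\dots\cup U_m\subset S^3$. Let $B$ be its linking matrix, $Y$ its exterior, and $\lambda_1,\dots,\lambda_m\subset\partial Y$ the surgery curves.

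A *twisted representation* is a homomorphism $\rho\colon\pi_1(Y)\to SL_2(\mathbb C)$ such that each $\rho(\lambda_h)$ is a scalar $\eta_h\in\{\pm1\}$. For $\mathbf u\in(\mathbb Z/2)^m$, we define
$$G(\mathbf u)=\sum_{\mathbf x\in(\mathbb Z/2)^m}\varphi(\mathbf x)(-1)^{\mathbf u\cdot\mathbf x},\qquad\text{where}\quad\varphi(\mathbf x)=\mathrm i^{\,\mathbf x^TB\mathbf x}\prod_h\eta_h^{x_h}. \tag{3.1}$$
This makes sense because $\mathbf x^TB\mathbf x$ modulo $4$ depends only on $\mathbf x$ modulo $2$.

For a framed link $L\subset Y$, let $w(L)$ be the sum of all entries of its linking matrix in $S^3$. Modulo $4$, it does not depend on the orientation of $L$. Let $\mathbf u(L)$ be the vector of linking numbers $\operatorname{lk}(L,U_h)$ modulo $2$. We set
$$F_\rho(L)=G(\mathbf u(L))\;\mathrm i^{\,w(L)}\prod_{K}\operatorname{tr}\rho(K), \tag{3.2}$$
where $K$ runs over the components of $L$.

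**Lemma 3.4.** *Formula (3.2) defines a linear functional on $\mathsf S_{\mathrm i}(N)$.*

*Proof.* The links in each relation (1.1) have the same vector $\mathbf u$. By lemma A.1 with $\varepsilon=\mathrm i$, the formula defines a functional on $\mathsf S_{\mathrm i}(Y)$.

It remains to check handle slides. Let $L'$ be a band sum of $L$ with $\lambda_h$, and write $\mathbf u=\mathbf u(L)$. The product of traces is multiplied by $\eta_h$. Moreover,
$$w(L')\equiv w(L)+2u_h+B_{hh}\pmod4,\qquad\mathbf u(L')=\mathbf u+B\mathbf e_h.$$
Substituting $\mathbf x\mapsto\mathbf x+\mathbf e_h$ in (3.1) gives
$$G(\mathbf u+B\mathbf e_h)=\eta_h\,(-1)^{u_h}\,\mathrm i^{-B_{hh}}\,G(\mathbf u).$$
The three changes cancel, so $F_\rho(L')=F_\rho(L)$. ∎

**Lemma 3.5.** *Suppose $N\ne S^3$. There are a twisted representation $\rho$ with noncentral image and a link $L\subset Y$ such that $F_\rho(L)\ne0$.*

*Proof.* We distinguish two cases.

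(a) Suppose $H^1(N;\mathbb Z/2)=0$. Take $\rho$ from item 1 of lemma 3.2, so that all $\eta_h=1$. The matrix $B$ is invertible modulo $2$. Therefore
$$|G(0)|^2=\sum_{\mathbf y}\mathrm i^{\,\mathbf y^TB\mathbf y}\sum_{\mathbf x}(-1)^{\mathbf x^TB\mathbf y}=2^m,$$
and the empty link has the required property.

(b) Suppose $H^1(N;\mathbb Z/2)\ne0$. Choose a nonzero $\mathbf a\in\{0,1\}^m$ such that $B\mathbf a$ has even entries. Let $\rho$ be the abelian representation sending the meridian of $U_h$ to $\operatorname{diag}(\mathrm i,-\mathrm i)^{a_h}$. It is noncentral and twisted, with $\eta_h=\mathrm i^{(B\mathbf a)_h}$. Hence $\varphi(\mathbf x)=\mathrm i^{\,\mathbf x^TB(\mathbf x+\mathbf a)}$.

We have
$$(\mathbf x+\mathbf a)^TB(\mathbf x+2\mathbf a)-\mathbf x^TB(\mathbf x+\mathbf a)=2(\mathbf x+\mathbf a)^TB\mathbf a\equiv0\pmod4,$$
so $\varphi(\mathbf x+\mathbf a)=\varphi(\mathbf x)$. It follows that $G(\mathbf u)=0$ whenever $\mathbf u\cdot\mathbf a$ is odd.

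On the other hand, $G$ is the Fourier transform of a nonzero function. So $G(\mathbf u)\ne0$ for some $\mathbf u$, and then $\mathbf u\cdot\mathbf a$ is even. A knot $L$ with $\mathbf u(L)=\mathbf u$ has $\operatorname{tr}\rho(L)=\pm2$. Thus $F_\rho(L)\ne0$. ∎

### C. Proof of Przytycki's conjecture

**Theorem 3.6.** *Suppose $M=M_1\#M_2$ is a nontrivial connected sum. There are a link $L$ disjoint from $\mathbb S$ and a knot $K$ meeting $\mathbb S$ twice with the following property. Let $K^{2k}$ denote $2k$ parallel copies of $K$. Then the elements*
$$\tau_k=(L\cup K^{2k})\big\langle[4k]!\,P_{4k}\big\rangle\in\mathsf S(M),\qquad k\ge1,$$
*are torsion, and their images in $\mathsf S_{\mathrm i}(M)$ are linearly independent. In particular, conjecture 1.1 holds.*

*Proof.* The elements $\tau_k$ are torsion by item 2 of lemma 2.2. Their independence can be checked in $\hat M$, and links in $\hat M$ can be pushed into $M$. We may therefore assume that $M_1$ and $M_2$ are closed.

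Present $M_j$ by surgery on a link with exterior $Y_j$, and choose $\rho_j$ and $L_j$ as in lemma 3.5. Place the two surgery links on opposite sides of a sphere in $S^3$. Their union presents $M$, this sphere becomes $\mathbb S$, and the exterior has fundamental group $\pi_1(Y_1)*\pi_1(Y_2)$. For every $g\in SL_2(\mathbb C)$, we obtain a twisted representation
$$\rho_g=\rho_1*(g\rho_2g^{-1}). \tag{3.3}$$
Its Gauss sum (3.1) is the product of the Gauss sums of the summands, and it does not depend on $g$.

By lemma 3.4, the rule $\Psi(x)(g)=F_{\rho_g}(x)$ defines a linear map from $\mathsf S_{\mathrm i}(M)$ to the regular functions on $SL_2(\mathbb C)$. Each passage of a link through $\mathbb S$ contributes one factor $g^{\pm1}$ to its holonomy. The entries of $g^{-1}$ are linear in those of $g$. Hence
$$\deg\Psi(x)\le b\qquad\text{for all }x\in\mathsf F_b. \tag{3.4}$$

Choose $\gamma_j\in\pi_1(Y_j)$ such that $x_j=\rho_j(\gamma_j)$ is noncentral. Let $L=L_1\cup L_2$. Let $K$ be a knot disjoint from $L$ that represents $\gamma_1\gamma_2$ and meets $\mathbb S$ twice. Adding an even number of parallel copies of $K$ changes neither $\mathbf u$ modulo $2$ nor $w$ modulo $4$. With $f$ as in lemma 3.3, we get
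$$\Psi(L\cup K^{2k})=F_{\rho_1}(L_1)\,F_{\rho_2}(L_2)\,f^{2k}.$$
This function has degree exactly $4k$.

Finally, $\tau_k-[4k]!\,(L\cup K^{2k})$ lies in $\mathsf F_{4k-2}$, and $[4k]!$ is nonzero at $A=\mathrm i$. By (3.4), $\Psi(\tau_k)$ has degree exactly $4k$. Functions of distinct degrees are linearly independent. ∎

## 4. Torsion at arbitrary roots of unity

We now verify the hypothesis of corollary 2.7 at other roots of unity. Fibers over central characters of a skein algebra take the place of the explicit functionals of section 3. Through proposition 4.5, the order $d$ of $\zeta$ is even. Odd orders are treated in the proof of theorem 4.7.

### A. Facts from the representation theory of skein algebras

For a surface $\Sigma$, stacking makes $\mathsf S_\zeta(\Sigma):=\mathsf S_\zeta(\Sigma\times[0,1])$ an algebra. It has a basis of *multicurves*, which are systems of disjoint noncontractible simple closed curves [Prz99].

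Put $\varepsilon=\zeta^{\ell^2}$. Then $\varepsilon^4=1$, and $\varepsilon=-1$ if $d\equiv2\pmod4$. Let $T_k$ be the Chebyshev polynomial with $T_k(x+x^{-1})=x^k+x^{-k}$.

If $d\equiv2\pmod4$, we call every link *admissible*. If $4\mid d$, we call a link in $Y$ *admissible* when it is zero in $H_1(Y;\mathbb Z/2)$. Let $\mathsf S^{\rm ad}_\varepsilon(Y)$ be the span of the admissible links.

**Proposition 4.1.** *Suppose $\Sigma$ is a closed surface of genus at least two. The following facts are known.*

1. [BW16, Lê15] *Threading every component by $T_\ell$ defines a linear map $\mathrm{Ch}\colon\mathsf S_\varepsilon(Y)\to\mathsf S_\zeta(Y)$. For a thickened surface, it is an injective algebra homomorphism. Passing an ordinary strand through a threaded component multiplies a skein by $\zeta^{2\ell}$. This factor is $-1$ if $4\mid d$, and $1$ otherwise.*
2. [FKL19] *The center of $\mathsf S_\zeta(\Sigma)$ is $\mathsf Z=\mathrm{Ch}(\mathsf S^{\rm ad}_\varepsilon(\Sigma))$.*
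3. *If $\mathfrak m$ is a smooth point of $\operatorname{MaxSpec}\mathsf Z$, then $\mathsf S_\zeta(\Sigma)/\mathfrak m\,\mathsf S_\zeta(\Sigma)$ is a full matrix algebra. This is due to [GJS19] for odd orders; see [LY20, FKL23] for all orders.*
4. [Bul97, PS00, CM12] *The trace functions of multicurves form a basis for the coordinate ring of the $SL_2(\mathbb C)$-character variety $\mathcal X(\Sigma)$.*

The group $H^1(\Sigma;\mathbb Z/2)$ of sign characters acts on $\mathcal X(\Sigma)$ by multiplication. We recall that irreducible characters are smooth points of $\mathcal X(\Sigma)$.

**Lemma 4.2.** *Let $t_\rho$ be the functional of lemma A.1 for an orientation-preserving embedding $\Sigma\times[0,1]\subset S^3$.*

1. *Its restriction to $\mathsf S^{\rm ad}_\varepsilon(\Sigma)$ is an algebra homomorphism that does not depend on the embedding.*
2. *The homomorphisms $t_\rho\circ\mathrm{Ch}^{-1}$ identify $\operatorname{MaxSpec}\mathsf Z$ with $\mathcal X(\Sigma)$ if $d\equiv2\pmod4$, and with $\mathcal X(\Sigma)/H^1(\Sigma;\mathbb Z/2)$ if $4\mid d$.*

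*Proof.*

1. If $d\equiv2\pmod4$, then $t_\rho(L)=\prod_K(-\operatorname{tr}\rho(K))$, and the claim is immediate. Suppose $4\mid d$. An admissible link has even linking number with any link stacked above or below it, so lemma A.1 gives multiplicativity. The linking numbers defined by two embeddings differ by a bilinear form on $H_1(\Sigma;\mathbb Z)$. The class of an admissible link is divisible by two, so its two values of $w$ agree modulo $4$.

2. The admissible multicurves form a basis of $\mathsf S^{\rm ad}_\varepsilon(\Sigma)$. The homomorphism $x\mapsto(\rho\mapsto t_\rho(x))$ sends each of them to a nonzero multiple of its trace function. A sign character acts on that function by its value on the homology class of the multicurve. The claim now follows from items 1, 2, and 4 of proposition 4.1. ∎

### B. Nonvanishing of the fibers

Let $M=H'\cup_\Sigma H$ be a Heegaard splitting of genus at least two of a closed manifold. Both handlebody modules are generated over $\mathsf S_\zeta(\Sigma)$ by the empty link. The description of handle attachments in section 3 then gives
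$$\mathsf S_\zeta(M)=\mathsf S_\zeta(H')\otimes_{\mathsf S_\zeta(\Sigma)}\mathsf S_\zeta(H). \tag{4.1}$$
In particular, $\mathsf Z$ acts on $\mathsf S_\zeta(M)$, and the surjection $\mathsf S_\zeta(H)\to\mathsf S_\zeta(M)$ is $\mathsf Z$-linear.

A *good representation* of $\pi_1(M)$ is

- an irreducible $SL_2(\mathbb C)$-representation, if $d\equiv2\pmod4$;
- a primitive $PSL_2(\mathbb C)$-representation, if $4\mid d$.

A good representation $\rho$ gives $SL_2(\mathbb C)$-representations $\rho_H$ and $\rho_{H'}$ of the two handlebody groups. When $4\mid d$, we choose lifts, which exist because these groups are free. The restrictions of the two lifts to $\Sigma$ differ by a sign character. In both cases, lemma 4.2 shows that $\rho_H$ and $\rho_{H'}$ determine the same maximal ideal $\mathfrak m_\rho\subset\mathsf Z$.

**Proposition 4.3.** *Suppose $\rho$ is good. Then $\mathsf S_\zeta(M)/\mathfrak m_\rho\,\mathsf S_\zeta(M)\ne0$.*

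*Proof.* We proceed in three steps.

1. *The point $\mathfrak m_\rho$ is smooth.* The map $\pi_1(\Sigma)\to\pi_1(M)$ is onto, so $\rho_H|_\Sigma$ is irreducible. This suffices if $d\equiv2\pmod4$.

   Suppose $4\mid d$ and that a nontrivial sign character fixes the character of $\rho_H|_\Sigma$. Multiplication by this sign character is then realized by conjugation with a noncentral matrix. The image of $\rho$ commutes with that matrix in $PSL_2(\mathbb C)$, so it preserves its fixed set in $\mathbb{CP}^1$. This contradicts primitivity. The stabilizer is thus trivial, and the quotient is smooth at $\mathfrak m_\rho$.

2. *Both handlebody modules have nonzero fibers.* Write $H=P\times[0,1]\subset S^3$, with $P$ a planar surface. Put $\mathsf Z_P=\mathrm{Ch}(\mathsf S^{\rm ad}_\varepsilon(H))$, a subalgebra of $\mathsf S_\zeta(P)$.

   Let $L$ be an admissible link in a collar of $\Sigma$, and let $x$ be a link in the rest of $H$. We can move $L$ above $x$ in $P\times[0,1]$ by crossing changes between $L$ and $x$. If $4\mid d$, their linking number is even both before and after, so the number of crossing changes is even. By item 1 of proposition 4.1,
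   $$\mathrm{Ch}(L)\in\mathsf Z\ \text{ acts on }\mathsf S_\zeta(H)=\mathsf S_\zeta(P)\text{ as multiplication by }\ \mathrm{Ch}(L)\in\mathsf Z_P. \tag{4.2}$$
   The same parity argument shows that $\mathsf Z_P$ is central in $\mathsf S_\zeta(P)$. With lemma A.1, it also shows that $t_{\rho_H}\circ\mathrm{Ch}^{-1}$ is a character of $\mathsf Z_P$. Its kernel $\mathfrak n$ contains the image of $\mathfrak m_\rho$.

   By item 1 of lemma B.1, $\mathsf S_\zeta(P)$ is a finitely generated $\mathsf Z_P$-module. It is faithful, because it contains $\mathsf Z_P$. Nakayama's lemma gives $\mathfrak n\,\mathsf S_\zeta(P)\ne\mathsf S_\zeta(P)$. Hence $\mathsf S_\zeta(H)/\mathfrak m_\rho\mathsf S_\zeta(H)\ne0$. The argument for $H'$ is the same.

3. *Their tensor product is nonzero.* By (4.1), the fiber of $\mathsf S_\zeta(M)$ is the tensor product of these two fibers over $\mathsf S_\zeta(\Sigma)/\mathfrak m_\rho\mathsf S_\zeta(\Sigma)$. This is a full matrix algebra, by step 1 and item 3 of proposition 4.1. Over a full matrix algebra, a nonzero right module and a nonzero left module have nonzero tensor product. ∎

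### C. Cyclotomic torsion

In the next two statements, $M=M_1\#M_2$ is closed. We assume that we have representations $\rho_j$ of $\pi_1(M_j)$ satisfying the following condition.

**(∗)** If $d\equiv2\pmod4$, both are $SL_2(\mathbb C)$-representations with noncentral image. If $4\mid d$, both are nontrivial $PSL_2(\mathbb C)$-representations, and the image of $\rho_1$ has at least three elements.

We define $\rho_g$ by formula (3.3).

**Lemma 4.4.** *Suppose (∗) holds. Then $\rho_g$ is good for all $g$ in a nonempty Zariski open subset of $SL_2(\mathbb C)$.*

*Proof.* Call a subset of $\mathbb{CP}^1$ *small* if it has one point, or if $4\mid d$ and it has two points. We must exclude invariant small sets.

The image of $\rho_1$ preserves only finitely many small sets. This is clear if $d\equiv2\pmod4$. If $4\mid d$, fix three distinct elements of the image. Two of them induce the same permutation of any given invariant small set. That set is then fixed pointwise by their quotient, which is a nontrivial Möbius transformation and so has at most two fixed points.

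Now fix an element $x$ in the image of $\rho_2$ that acts nontrivially on $\mathbb{CP}^1$. For each of the finitely many sets above, invariance under $gxg^{-1}$ is a closed condition on $g$. It is a proper condition, because $SL_2(\mathbb C)$ acts 2-transitively on $\mathbb{CP}^1$. ∎

**Proposition 4.5.** *Suppose (∗) holds. Then $\mathsf F_b$ has infinite codimension in $\mathsf S_\zeta(M)$, for every $b\ge0$.*

*Proof.* Take the connected sum of Heegaard splittings of $M_1$ and $M_2$. We can write $H=P\times[0,1]$ so that $\mathbb S\cap H=\sigma\times[0,1]$, where $\sigma$ is an essential separating arc in $P$.

The handlebody $H'$ is a regular neighborhood of a graph that crosses $\mathbb S$ once. Any link can therefore be pushed into $H$ by an isotopy preserving $\mathbb S$. After resolving crossings, we see that $\mathsf F_b$ is the image of the space $\mathsf F_b(P)$ of lemma B.1.

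For a framed knot $\gamma\subset H$, push $\gamma$ into a collar of $\Sigma$ and set
$$z_\gamma=T_{2\ell}(\gamma)=\mathrm{Ch}(\gamma^2-2)\in\mathsf Z.$$
The link $\gamma^2$ is admissible, and $w(\gamma^2)=4w(\gamma)$. For every good $\rho$, it follows that
$$z_\gamma\equiv(\operatorname{tr}\rho(\gamma))^2-2\pmod{\mathfrak m_\rho}. \tag{4.3}$$

First let $\gamma$ represent $\gamma_1\gamma_2$, where $\rho_j(\gamma_j)$ acts nontrivially on $\mathbb{CP}^1$. By lemmas 3.3 and 4.4, the right side of (4.3) takes infinitely many values on the good representations $\rho_g$. They thus give infinitely many distinct maximal ideals $\mathfrak m_1,\mathfrak m_2,\dots$ of $\mathsf Z$. By the Chinese remainder theorem, the map
$$\mathsf S_\zeta(M)\longrightarrow Q_k:=\bigoplus_{h=1}^k\mathsf S_\zeta(M)/\mathfrak m_h\mathsf S_\zeta(M)$$
is onto. Proposition 4.3 gives $\dim Q_k\ge k$.

Next let $\gamma\subset P$ be a simple closed curve disjoint from $\sigma$. It lies on one side of $\mathbb S$, so $(\operatorname{tr}\rho_g(\gamma))^2$ does not depend on $g$. By (4.3), $z_\gamma$ acts on all of $Q_k$ as a single scalar.

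By item 2 of lemma B.1, $\mathsf F_b(P)$ has a finite number $n_b$ of generators over the algebra generated by these elements $T_{2\ell}(\gamma)$. By (4.2), its image in $Q_k$ has dimension at most $n_b$. The codimension of $\mathsf F_b$ is therefore at least $k-n_b$, for every $k$. ∎

The manifold $\mathbb{RP}^3\#\mathbb{RP}^3$ has no primitive representations. For it, we use the computation of M. Mroczkowski.

**Lemma 4.6.** *The module $\mathsf S(\mathbb{RP}^3\#\mathbb{RP}^3)$ has infinite $\Phi_d$-torsion if $4\mid d$, and no $\Phi_d$-torsion otherwise.*

*Proof.* By [Mro11], this module is $R^2\oplus R[t]/W$. The submodule $W$ is spanned by one polynomial for each $k\ge2$, of the form
$$(A^{k+1}+A^{-k-1})\,Q_k(t)+a_k(t),$$
where $Q_k$ is monic of degree $k$ and $\deg a_k\le1$. Hence there is an exact sequence
$$0\longrightarrow R^4\longrightarrow\mathsf S(\mathbb{RP}^3\#\mathbb{RP}^3)\longrightarrow\bigoplus_{k\ge2}R/(A^{2k+2}+1)\longrightarrow0 .$$
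Let $V$ be the kernel of $\Phi_d$ on the right-hand module. By the snake lemma, the kernel of $\Phi_d$ on the middle module is the kernel of a map $V\to(R/(\Phi_d))^4$.

If $4\nmid d$, then $\Phi_d$ divides no $A^{2k+2}+1$, so $V=0$. If $4\mid d$, it divides infinitely many of them, so $V$ is free of infinite rank over $R/(\Phi_d)$. Both claims follow. ∎

**Theorem 4.7.** *Suppose $M=M_1\#M_2$ is a nontrivial connected sum.*

1. *If $4\mid d$, then $\mathsf S(M)$ has infinite $\Phi_d$-torsion.*
2. *If neither $M_1$ nor $M_2$ is projective, then $\mathsf S(M)$ has infinite $\Phi_d$-torsion for every $d\ge1$.*

*Moreover, for each $d$ not divisible by four, some nontrivial connected sum has no $\Phi_d$-torsion.*

*Proof.* The last sentence follows from lemma 4.6. For items 1 and 2, we choose fillings $\hat M_j$ as in lemma 3.1, with $b_1(\hat M_j)>0$ whenever $M_j$ has a boundary component of positive genus. If $\mathsf F_{2\ell-2}$ has infinite codimension in $\mathsf S_\zeta(\hat M)$, then it has infinite codimension in $\mathsf S_\zeta(M)$, and corollary 2.7 applies.

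1. If $\hat M_1=\hat M_2=\mathbb{RP}^3$, then $M$ is $\mathbb{RP}^3\#\mathbb{RP}^3$ with holes, and we use lemma 4.6. Otherwise, we may assume $\hat M_1\ne\mathbb{RP}^3$. Item 3 of lemma 3.2 supplies $\rho_1$. It also supplies $\rho_2$, unless $\hat M_2=\mathbb{RP}^3$, in which case we embed $\mathbb Z/2$ in $PSL_2(\mathbb C)$. Condition (∗) holds, so proposition 4.5 gives the required infinite codimension.

2. The case $4\mid d$ is item 1. If $d\equiv2\pmod4$, then item 2 of lemma 3.2 gives (∗), and we apply proposition 4.5. If $d$ is odd, then $-\zeta$ has order $2d\equiv2\pmod4$. A spin structure gives an isomorphism $\mathsf S_\zeta(\hat M)\cong\mathsf S_{-\zeta}(\hat M)$ that multiplies each link by a sign [Bar99]. It preserves every $\mathsf F_b$, so infinite codimension at $-\zeta$ implies infinite codimension at $\zeta$. ∎

Proposition 4.3 also has a consequence for manifolds that need not be connected sums.

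**Corollary 4.8.** *Suppose $M$ is closed and $\pi_1(M)$ has infinitely many conjugacy classes of primitive $PSL_2(\mathbb C)$-representations. Then $\mathsf S(M)$ has infinite $\Phi_d$-torsion whenever $4\mid d$.*

*Proof.* An irreducible $SL_2(\mathbb C)$-representation of $\pi_1(\Sigma)$ is determined up to conjugacy by its character. So nonconjugate primitive representations give distinct ideals $\mathfrak m_\rho$. By proposition 4.3 and the Chinese remainder theorem, $\mathsf S_\zeta(M)$ is infinite-dimensional.

The space $\mathsf S(M)\otimes\mathbb K$ has finite dimension $r$ [GJS23]. Every finitely generated submodule of $(\mathsf S(M)\otimes R_d)/\mathsf T_d$ is thus free of rank at most $r$. Hence the span of the image of $\mathsf T_d$ has codimension at most $r$ in $\mathsf S_\zeta(M)$. Now apply lemma 2.6. ∎

## Appendix A. Trace functionals

The following lemma is a form of results in [Bar99, Sik04, Mar11]. We give a proof to fix the signs.

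Recall that $w(L)$ is the sum of the entries of the linking matrix of a framed link $L\subset S^3$. Equivalently, it is the writhe of a blackboard-framed diagram. Reversing a component changes it by a multiple of four.

**Lemma A.1.** *Suppose $Y\subset S^3$ is a 3-dimensional submanifold, $\rho\colon\pi_1(Y)\to SL_2(\mathbb C)$ is a homomorphism, and $\varepsilon^4=1$. Then*
$$t_\rho(L)=(-\varepsilon^{-1})^{w(L)}\prod_K\big(-\varepsilon^2\operatorname{tr}\rho(K)\big)$$
*defines a linear functional on $\mathsf S_\varepsilon(Y)$. Moreover, $t_\rho(L\cup L')=t_\rho(L)\,t_\rho(L')$ whenever $\varepsilon^2=1$ or $\operatorname{lk}(L,L')$ is even.*

*Proof.* The last claim follows from $w(L\cup L')=w(L)+w(L')+2\operatorname{lk}(L,L')$. A trivial loop has value $-2\varepsilon^2=-\varepsilon^2-\varepsilon^{-2}$, as required.

For the crossing relation, put $u=-\varepsilon^{-1}$, $\kappa=-\varepsilon^2$, and $w=w(L_\times)$. Then
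$$\varepsilon u^{-1}=\varepsilon^{-1}u=\kappa,\qquad\varepsilon^{-1}u^{-1}=-1,\qquad\kappa^2=1.$$
We check that the relation reduces to the trace identity
$$\operatorname{tr}x\,\operatorname{tr}y=\operatorname{tr}(xy)+\operatorname{tr}(xy^{-1}). \tag{A.1}$$

(a) Suppose the crossing involves two components, with holonomies $x$ and $y$. Orient them so that it is positive. Then $L_0$ has holonomy $xy$ and writhe $w-1$. After reversing the second component, the oriented smoothing is $L_\infty$. It has holonomy $xy^{-1}$ and writhe $w+1$ modulo $4$. The relation reads
$$\kappa\operatorname{tr}x\,\operatorname{tr}y=\varepsilon u^{-1}\operatorname{tr}(xy)+\varepsilon^{-1}u\operatorname{tr}(xy^{-1}),$$
which is (A.1).

(b) Suppose it is a positive self-crossing of a component with holonomy $xy$. Then $L_0$ has two components with holonomies $x$ and $y$, while $L_\infty$ has one with holonomy $xy^{-1}$. Both have writhe $w-1$ modulo $4$. The relation reads
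$$\operatorname{tr}(xy)=\varepsilon u^{-1}\kappa\operatorname{tr}x\,\operatorname{tr}y+\varepsilon^{-1}u^{-1}\operatorname{tr}(xy^{-1}),$$
which is again (A.1). A negative self-crossing is handled by inverting $\varepsilon$ and $u$ and exchanging the two smoothings. ∎

## Appendix B. Finite generation in a handlebody

Let $P$ be a planar surface with at least three boundary components, which we regard as punctures. Let $\sigma$ be an essential ideal arc in $P$, and let $\mathsf F_b(P)\subset\mathsf S_\zeta(P)$ be spanned by the multicurves that meet $\sigma$ at most $b$ times.

**Lemma B.1.** *The following hold.*

1. *The algebra $\mathsf S_\zeta(P)$ is a finitely generated module over the subalgebra generated by the elements $T_{2\ell}(\gamma)\in\mathsf Z_P$, where $\gamma$ runs over the simple closed curves.*
2. *The space $\mathsf F_b(P)$ is a finitely generated module over the subalgebra generated by those $T_{2\ell}(\gamma)$ for which $\gamma$ is disjoint from $\sigma$.*

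*Proof.* Extend $\sigma$ to an ideal triangulation. A multicurve $\alpha_f$ is determined by the vector $f$ of its geometric intersection numbers with the edges. The vectors that occur form the monoid defined by the triangle inequalities and parity conditions. We use the leading term rule [AF17, FKL19]:
$$\alpha_f\,\alpha_{f'}=(\text{a power of }\zeta)\,\alpha_{f+f'}+\text{lower terms}. \tag{B.1}$$
Here a lower term is a multiple of some $\alpha_{f''}$ with $f''\le f+f'$ in every coordinate and $f''\ne f+f'$.

By Gordan's lemma, the monoid is generated by finitely many indecomposable vectors $f_1,\dots,f_k$. These correspond to connected curves $\gamma_1,\dots,\gamma_k$. Write a given vector as $f=\sum_jn_jf_j$.

1. Dividing each $n_j$ by $2\ell$ gives $f=2\ell\sum_ja_jf_j+f'$, where $f'$ lies in a fixed finite set. By (B.1), the product $\prod_jT_{2\ell}(\gamma_j)^{a_j}\,\alpha_{f'}$ is a nonzero multiple of $\alpha_f$ plus lower terms. The claim follows by induction on the sum of the coordinates of $f$.

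2. By (B.1), multiplication by a curve disjoint from $\sigma$ preserves $\mathsf F_b(P)$. If $f(\sigma)\le b$, then $n_j\le b$ whenever $f_j(\sigma)>0$. We divide only the other $n_j$ by $2\ell$. The remainder $f'$ again lies in a fixed finite set, and $f'(\sigma)\le b$. All lower terms lie in $\mathsf F_b(P)$, so the same induction applies. ∎
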